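# The Thurston norm of a coherent right-angled Artin group by counting edges in a tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kudlinska proved that the splitting complexity of the integral characters of a one-ended coherent right-angled Artin group extends to a seminorm. Her proof and its later generalisations use $L^2$-invariants. We give a short proof using only elementary Bass–Serre theory. The norm counts orbits of certain edges in a tree, and the same count bounds the Euler characteristic of the edge group of any HNN splitting over a finitely generated subgroup.

## 1. The theorem

A *one-vertex splitting* of a group $G$ is a multiple HNN decomposition

$$G=\langle V,t_1,\dots,t_m \mid t_j^{-1}at_j=\theta_j(a)\ \ (a\in E_j,\ 1\le j\le m)\rangle, \tag{1}$$

where $E_j\le V$ and each $\theta_j\colon E_j\to V$ is an injective homomorphism. It has *finite type* if $V$ and all the $E_j$ are of type FP. It is *dual* to a homomorphism $\phi\colon G\to\mathbb Z$ if $\phi(V)=0$. Following [K], the *splitting complexity* $c(G;\phi)$ is the infimum of

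$$-\sum_{j}|\phi(t_j)|\,\chi(E_j)$$

over all one-vertex splittings of finite type dual to $\phi$.

The right-angled Artin group $A_\Gamma$ of a finite simplicial graph $\Gamma$ is generated by the vertices of $\Gamma$, subject to the relations that adjacent vertices commute. For a vertex $v$, let $\operatorname{cut}(v)$ be the number of components of $\Gamma-v$, minus one.

**Theorem** (Kudlinska [K, Theorem 5.10]). *Let $G=A_\Gamma$ be one-ended and coherent. For $\phi\in H^1(G;\mathbb R)$ put*

$$\|\phi\|=\sum_{v}\operatorname{cut}(v)\,|\phi(v)|.$$

*(a) The function $\|\cdot\|$ is a seminorm. In particular it is continuous, convex, and linear on rays through the origin.*

*(b) For every non-zero $\phi\in H^1(G;\mathbb Z)$ we have $\|\phi\|=c(G;\phi)$.*

*(c) If $\phi\colon G\to\mathbb Z$ is onto and $\ker\phi$ is finitely generated, then $\ker\phi$ is of type F and $\|\phi\|=-\chi(\ker\phi)$.*

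*The function is canonical: it is the only one satisfying (a) and (b), so it depends only on $G$ and is invariant under $\operatorname{Aut}(G)$.*

The statement in [K] omits the minus sign in (c). This is a misprint, as the proof there and the projection $F_2\times\mathbb Z\to\mathbb Z$ both show.

### Previous proofs

Kudlinska obtains the seminorm from the Friedl–Lück $L^2$-polytope. This requires the Atiyah conjecture for right-angled Artin groups, universal $L^2$-torsion, and the theorem that the thickness of the polytope equals $-\chi^{(2)}(\ker\phi)$. She bounds $c(G;\phi)$ from below by exhausting $\ker\phi$ by finite graphs of groups and computing their homology over the Linnell division ring. Her upper bound uses the polytope and the Meier–VanWyk description of the BNS invariant.

Olmez [O] recently extended the theorem to fundamental groups $G\not\cong\mathbb Z$ of finite graphs of free abelian groups of finite non-zero rank. His proof also uses universal $L^2$-torsion, the polytope, Kudlinska's lower bound and BNS invariants.

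Jaikin-Zapirain, Kudlinska and Sánchez-Peralta [JKS] show that $b_1^{(2)}(\ker\phi)$ defines a seminorm for every finitely generated torsion-free group with $b_1^{(2)}=0$ that satisfies the strong Atiyah conjecture. They give a general $L^2$ lower bound for the edge groups of dual HNN splittings. They prove it sharp for torsion-free virtually (finitely generated free)-by-cyclic groups.

### What is new

The contribution here is the proof. It uses no $L^2$-invariants, division rings, polytopes, BNS invariants or homology computations. We do not reprove the more general results of [O] and [JKS].

For a subgroup $H\le G$ we define a number $\nu(H)$ that counts orbits of certain edges in a fixed tree. If $G$ is an HNN extension over a finitely generated group $E$, and $\tau$ is the exponent sum of the stable letter, we show that

$$\|\tau\|=\nu(\ker\tau)\le\nu(E)\le-\chi(E).$$

This chain replaces the $L^2$ lower bound. Its middle step, Lemma 5, is the key observation. The same count proves (c) and computes the complexity of an optimal splitting, so it also replaces the polytope.

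The other ingredients are known. The formula for the norm is in [K, Propositions 4.9 and 4.12]. The decomposition in Lemma 1 goes back to Dirac [Di] and Droms [Dr]. Counting the orbits of a kernel on a Bass–Serre tree follows Cashen–Levitt [CL, Lemma 4.5] and Barquinero–Ruffoni–Ye [BRY]. Building an optimal splitting from fibred pieces is Kudlinska's idea [K, Proposition 5.3]; see also [O].

Section 4, which is not needed for the Theorem, recovers the identity $c(G;\phi)=-\chi^{(2)}(\ker\phi)$ of [K, Theorem 1.2].

## 2. Standard facts

Groups act on trees without inversions, and edges are unoriented. We write $H_\sigma$ for the stabiliser in $H$ of a vertex or edge $\sigma$. A group is of *type F* if it has a finite classifying space. Type F implies type FP, which implies finite generation.

We use the correspondence between graphs of groups and actions on trees [S], together with the following facts.

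**(F1)** The fundamental group of a finite graph of groups of type F is of type F. Its Euler characteristic is the sum of those of the vertex groups minus the sum of those of the edge groups. Both statements follow by forming the graph of classifying spaces [SW]. Also, $\chi(\mathbb Z^r)$ is $1$ for $r=0$ and is $0$ for $r>0$.

**(F2)** If a finitely generated group $H$ acts on a tree, then any finite set of vertices and edges lies in an $H$-invariant subtree with finite quotient. Indeed, take a finite subtree $D$ containing that set, a vertex, and the images of this vertex under the generators. Then $HD$ is such a subtree.

**(F3)** A tree automorphism $z$ with no fixed point translates along a unique line, its *axis* [S, I.6.4]. An automorphism commuting with $z$ preserves the axis. It acts on the axis by a translation, since a reflection does not commute with a non-trivial translation.

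**(F4)** If $G$ acts on a set and $\phi\colon G\to\mathbb Z$ has kernel $K$, then the number of $K$-orbits in the orbit $G\sigma$ is $|K\backslash G/G_\sigma|=[\phi(G):\phi(G_\sigma)]$.

**(F5)** If $A_\Gamma$ is coherent, then $\Gamma$ is *chordal*: it has no induced cycle of length at least four [Dr]. Every non-empty finite chordal graph has a vertex whose neighbours form a clique [Di].

## 3. Proof of the Theorem

Part (a) is clear from the formula. A function satisfying (a) and (b) is determined on rational classes by homogeneity, and then everywhere by continuity. It remains to prove (b) and (c).

### 3.1. A tree of free abelian groups

Call a finite tree of groups $Y$ *good* if its vertex groups are free abelian of finite rank at least two and its edge groups are non-trivial. For a character $\phi$ of its fundamental group, put

$$\|\phi\|_Y=\sum_y|\phi(z_y)|,$$

where $y$ runs over the edges of $Y$ with infinite cyclic group $\langle z_y\rangle$.

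**Lemma 1.** *A one-ended coherent group $A_\Gamma$ is the fundamental group of a good tree of groups $Y$ with $\|\cdot\|_Y=\|\cdot\|$.*

*Proof.* The graph $\Gamma$ is chordal by (F5). Since $A_\Gamma$ is one-ended, $\Gamma$ is connected and has at least two vertices. By induction on the number of vertices of such a graph, we construct a good $Y$ with two properties:

- every clique of $\Gamma$ lies in a vertex group;
- the cyclic edge groups are the groups $\langle v\rangle$ for vertices $v$ of $\Gamma$, each occurring $\operatorname{cut}(v)$ times.

If $\Gamma$ is an edge, take a single vertex group $\mathbb Z^2$. Otherwise choose a vertex $u$ whose neighbours form a clique $C$. Then $C\neq\emptyset$, the graph $\Gamma'=\Gamma-u$ is connected and chordal, and

$$A_\Gamma=A_{\Gamma'}*_{\langle C\rangle}\bigl(\langle C\rangle\times\langle u\rangle\bigr),\qquad \langle C\rangle\cong\mathbb Z^{|C|}.$$

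In the tree for $\Gamma'$, choose a vertex whose group contains $C$. Attach to it a new leaf with group $\langle C\rangle\times\langle u\rangle$, along an edge with group $\langle C\rangle$. Every clique containing $u$ lies in the new vertex group.

We have $\operatorname{cut}(u)=0$. For $v\ne u$, the graph $\Gamma-v$ arises from $\Gamma'-v$ by joining $u$ to the clique $C\setminus\{v\}$. So $\operatorname{cut}(v)$ increases by one if $C=\{v\}$, and is otherwise unchanged. The same is true of the number of edges with group $\langle v\rangle$. ∎

### 3.2. The count

In this subsection $G$ is the fundamental group of any good tree of groups $Y$, and $T$ is its Bass–Serre tree.

Let $H\le G$. Call a vertex or edge $\sigma$ of $T$ *$H$-free* if $H_\sigma=1$. An *$H$-neck* is an $H$-free edge neither of whose endpoints is $H$-free. Define

$$\nu(H)=\text{the number of $H$-orbits of $H$-necks}.$$

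**Lemma 2.** *Let $\phi\colon G\to\mathbb Z$ have kernel $K$ and image $d\mathbb Z$, with $d>0$. Then no vertex of $T$ is $K$-free. The $K$-necks are the edges $y$ with $G_y=\langle z\rangle$ and $\phi(z)\neq0$, and $\nu(K)=\|\phi\|_Y/d$.*

*Proof.* We have $K_\sigma=1$ exactly when $\phi$ is injective on $G_\sigma$. This gives the assertions about vertices and necks. By (F4), the $G$-orbit of a $K$-neck with stabiliser $\langle z\rangle$ consists of $|\phi(z)|/d$ orbits of $K$. Now sum over the edges of $Y$. ∎

**Lemma 3.** *Let $H\le G$ be non-trivial and finitely generated. Then $H$ is of type F and $\nu(H)\le-\chi(H)$. Equality holds if no vertex of $T$ is $H$-free.*

*Proof.* Write "free" for "$H$-free". By (F2) there is a non-empty $H$-invariant subtree $T'$ with finite quotient $Q$. All stabilisers are free abelian of finite rank. So by (F1), $H$ is of type F, and for every such $T'$,

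$$-\chi(H)=\#\{\text{free edges of }Q\}-\#\{\text{free vertices of }Q\}. \tag{2}$$

If every vertex of $T$ is free, then $H$ is a non-trivial free group, and $\nu(H)=0\le-\chi(H)$.

Otherwise, let $k\le\nu(H)$ be a non-negative integer. Choose $T'$ to contain a non-free vertex and $k$ distinct orbits of $H$-necks. To each free vertex of $Q$, assign the first edge of a shortest path from it to the set of non-free vertices. Different vertices receive different edges, because each vertex is the end of its edge that is farther from this set. Each assigned edge has a free endpoint, so it is free and is not a neck. Thus (2) gives $-\chi(H)\ge k$, which proves the inequality.

If no vertex is free, then every free edge is a neck, and (2) also gives $-\chi(H)\le\nu(H)$. ∎

Lemmas 2 and 3 together give the following, which with Lemma 1 proves part (c).

**Corollary 4.** *If the kernel $K$ in Lemma 2 is finitely generated, then it is of type F and $\|\phi\|_Y=-d\,\chi(K)$.* ∎

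We now compare $T$ with the tree of an arbitrary HNN splitting.

**Lemma 5.** *Suppose that $G=\langle B,t\mid t^{-1}at=\theta(a)\ (a\in E)\rangle$ is an HNN extension. Define $\tau\colon G\to\mathbb Z$ by $\tau(B)=0$ and $\tau(t)=1$. Then $\|\tau\|_Y\le\nu(E)$.*

*Proof.* Let $K=\ker\tau$. By Lemma 2, $\nu(K)=\|\tau\|_Y$. Since $E\le K$, it suffices to show that every $K$-orbit of $K$-necks contains an $E$-neck.

Let $S$ be the Bass–Serre tree of the HNN extension. Its vertices are the cosets $gB$. Its edges are the translates of an edge $e$ that joins $B$ to $tB$ and has stabiliser $E$. Give the vertex $gB$ the *height* $\tau(g)$. Then $ge$ joins heights $\tau(g)$ and $\tau(g)+1$. In particular, the edges joining heights $0$ and $1$ form the single orbit $Ke$.

Let $y$ be a $K$-neck, so that $G_y=\langle z\rangle$ with $\tau(z)\neq0$. The element $z$ shifts all heights by $\tau(z)$. It therefore has an axis $L$ in $S$, on which the height is unbounded above and below. Hence $L$ contains an edge $ke$ with $k\in K$. Replacing $y$ by $k^{-1}y$, we may assume that $L$ contains $e$.

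Let $x$ be either endpoint of $y$. The group $G_x$ is abelian and contains $z$, so it acts on $L$ by translations, by (F3). Since $G_x$ has rank at least two, some non-trivial element of it translates by zero. This element fixes $e$, so it lies in $E$. Thus $E_x\neq1$ at both endpoints, while $E_y\le K_y=1$. So $y$ is an $E$-neck. ∎

### 3.3. The lower bound $c(G;\phi)\ge\|\phi\|$

From now on $G=A_\Gamma$ and $Y$ are as in Lemma 1, and $\phi\colon G\to\mathbb Z$ is non-zero.

Take any splitting (1) of finite type dual to $\phi$. Let $\tau_j\colon G\to\mathbb Z$ send $t_j$ to $1$ and kill $V$ and the other stable letters. Then $\phi=\sum_j\phi(t_j)\tau_j$.

For each $j$, the group $G$ is an HNN extension with edge group $E_j$, stable letter $t_j$, and base $B_j=\langle V,\ t_i\ (i\ne j)\rangle$. The group $E_j$ is finitely generated. It is non-trivial, since otherwise $G=B_j*\mathbb Z$ would not be one-ended. The triangle inequality, Lemma 5 and Lemma 3 give

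$$\|\phi\|\le\sum_j|\phi(t_j)|\,\|\tau_j\|\le\sum_j|\phi(t_j)|\,\nu(E_j)\le-\sum_j|\phi(t_j)|\,\chi(E_j).$$

### 3.4. The upper bound $c(G;\phi)\le\|\phi\|$

Delete from $Y$ every edge on whose group $\phi$ vanishes. The remaining components $Y_i$ are good trees of groups. Let $G_i\le G$ be their fundamental groups. Put $K_i=G_i\cap\ker\phi$, and write $\phi(G_i)=d_i\mathbb Z$ with $d_i\ge0$.

If $d_i=0$, then $Y_i$ is a single vertex, and $K_i=G_i$ is free abelian of finite rank.

If $d_i>0$, then $\phi$ is non-zero on every vertex and edge group of $Y_i$. By (F4), $K_i$ acts on the Bass–Serre tree of $Y_i$ with finite quotient, so $K_i$ is of type F by (F1). Corollary 4 gives

$$-d_i\,\chi(K_i)=\bigl\|\phi|_{G_i}\bigr\|_{Y_i}. \tag{3}$$

In this case choose $t_i\in G_i$ with $\phi(t_i)=d_i$. Then $G_i=K_i\rtimes\langle t_i\rangle$, so for an automorphism $\theta_i$ of $K_i$,

$$G_i=\langle K_i,t_i\mid t_i^{-1}at_i=\theta_i(a)\ (a\in K_i)\rangle. \tag{4}$$

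Collapsing each $Y_i$ in $Y$ expresses $G$ as a tree of groups with vertex groups $G_i$, whose edges are the deleted edges. Each edge group lies in $\ker\phi$, and hence in the groups $K_i$ at its two ends. So we may replace every $G_i$ by $K_i$ to get another tree of groups. Its fundamental group $V$ is of type F by (F1).

Substituting (4) into the presentation of $G$ as a tree of the groups $G_i$ gives

$$G=\langle V,\ t_i\ (d_i>0)\mid t_i^{-1}at_i=\theta_i(a)\ \ (a\in K_i,\ d_i>0)\rangle .$$

This is a one-vertex splitting of finite type. It is dual to $\phi$, because the $K_i$ generate $V$. The deleted edges contribute nothing to $\|\phi\|_Y$, so by (3) its complexity is

$$-\sum_{d_i>0}d_i\,\chi(K_i)=\|\phi\|_Y=\|\phi\|.$$

This proves (b) and completes the proof of the Theorem. ∎

## 4. The $L^2$-Euler characteristic of the kernel

**Corollary 6** ([K, Theorem 1.2 and Proposition 4.12]). *Let $G$ be as in the Theorem, and let $\phi\colon G\to\mathbb Z$ be onto, with kernel $K$. Then $b_1^{(2)}(K)=\|\phi\|$, and $b_p^{(2)}(K)=0$ for $p\ne1$. Hence $-\chi^{(2)}(K)=c(G;\phi)$.*

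*Proof.* Let $\mathcal N$ be the group von Neumann algebra of $K$. We use three standard properties [L, Theorems 6.7, 6.54 and 7.2]:

- $\dim_{\mathcal N}$ is additive on short exact sequences and on arbitrary direct sums;
- $\dim_{\mathcal N}H_p(A;\mathcal N)=b_p^{(2)}(A)$ for every subgroup $A\le K$;
- all $L^2$-Betti numbers of an infinite abelian group vanish.

For the trivial group, $b_0^{(2)}=1$ and the other $L^2$-Betti numbers vanish.

The action of $K$ on $T$ gives an exact sequence [B, VII.9]

$$\bigoplus_xH_p(K_x;\mathcal N)\to H_p(K;\mathcal N)\to\bigoplus_yH_{p-1}(K_y;\mathcal N)\to\bigoplus_xH_{p-1}(K_x;\mathcal N),$$

where $x$ and $y$ run over representatives of the $K$-orbits of vertices and edges. By Lemma 2 every $K_x$ is infinite abelian, so the outer terms have dimension zero. Therefore $b_p^{(2)}(K)=\sum_yb_{p-1}^{(2)}(K_y)$. Again by Lemma 2, exactly $\|\phi\|$ of the groups $K_y$ are trivial, and the rest are infinite abelian. ∎

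## References

[BRY] D. Barquinero, L. Ruffoni and K. Ye, *Graphical splittings of Artin kernels*, J. Group Theory 24 (2021); arXiv:2004.13206.

[B] K. S. Brown, *Cohomology of Groups*, Graduate Texts in Mathematics 87, Springer, 1982.

[CL] C. H. Cashen and G. Levitt, *Mapping tori of free group automorphisms, and the Bieri–Neumann–Strebel invariant of graphs of groups*, J. Group Theory 19 (2016); arXiv:1412.8582.

[Di] G. A. Dirac, *On rigid circuit graphs*, Abh. Math. Sem. Univ. Hamburg 25 (1961), 71–76.

[Dr] C. Droms, *Graph groups, coherence, and three-manifolds*, J. Algebra 106 (1987), 484–489.

[JKS] A. Jaikin-Zapirain, M. Kudlinska and P. Sánchez-Peralta, *Thurston norm, polytopes and splitting complexity*, arXiv:2606.31774.

[K] M. Kudlinska, *Thurston norm for coherent right-angled Artin groups via $L^2$-invariants*, arXiv:2411.02516.

[L] W. Lück, *$L^2$-Invariants: Theory and Applications to Geometry and K-Theory*, Springer, 2002.

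[O] B. Olmez, *Thurston norm for graphs of free abelian groups and RAAGs*, arXiv:2612.08588.

[SW] P. Scott and C. T. C. Wall, *Topological methods in group theory*, in Homological Group Theory, London Math. Soc. Lecture Note Series 36, 1979, 137–203.

[S] J.-P. Serre, *Trees*, Springer, 1980.
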